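\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\s}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\I}{\infty}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\ti}{\tilde}
\newcommand{\LR}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
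\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\subjclass{Primary 35L71; Secondary 37L25, 35B40, 35B44}
\keywords{Damped Klein-Gordon equation, solitons, blow-up, invariant manifolds}
\title[Dynamics around 2-solitons: a short proof]{Dynamics around 2-solitons of the damped Klein-Gordon equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ishizuka and Nakanishi classified the solutions of the focusing damped Klein-Gordon equation that start near two distant ground states of opposite signs. Two Lipschitz hypersurfaces of asymptotic 1-solitons meet along the manifold of asymptotic 2-solitons, and together they separate decay from blow-up. We give a short proof of this theorem for the same dimensions, powers and damping constants. The only long-time estimate needed near the solitons is that the remainder is square integrable in time. The growth rates of the two unstable modes are compared by testing the equation against one fixed radial function, and the collapse of a soliton is handled by an exact superposition formula. The three manifolds then come from a single comparison principle.
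\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns real-valued solutions of the damped Klein-Gordon equation
\begin{equation}\label{NLKG}
 \ddot u+2\al\dot u-\Delta u+u=f(u):=|u|^{p-1}u,\qquad x\in\R^N,
\end{equation}
where $\al>0$ and $2<p<p^\star(N)$, with $p^\star(N)=\I$ for $N\le2$ and $p^\star(N)=\frac{N+2}{N-2}$ for $N\ge3$. The pair $\vec u=(u,\dot u)$ evolves in $\cH=H^1(\R^N)\times L^2(\R^N)$, and its energy is dissipated:
\begin{equation}\label{diss}
 E(\vec u):=\tfrac12\|\vec u\|_\cH^2-\tfrac1{p+1}\|u\|_{L^{p+1}}^{p+1},\qquad
 \frac{d}{dt}E(\vec u)=-2\al\|\dot u\|_{L^2}^2 .
\end{equation}
Let $Q$ be the ground state, that is, the positive radial $H^1$ solution of $-\Delta Q+Q=f(Q)$ \cite{BL,K}, and let $\vec Q=(Q,0)$. A solution \emph{decays} if it is global and $\vec u(t)\to0$ in $\cH$ as $t\to\I$. It \emph{blows up} if its norm tends to infinity at a finite positive time.

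Invariant manifolds near a stationary solution of \eqref{NLKG} go back to Keller \cite{Ke}. Resolution into stationary solutions was obtained along time sequences by Feireisl \cite{F}, for radial solutions by Burq, Raugel and Schlag \cite{BRS}, and on the line by C\^ote, Martel and Yuan \cite{CMY}. C\^ote, Martel, Yuan and Zhao \cite{CMYZ} showed that asymptotic 2-solitons have opposite signs and form a Lipschitz manifold of codimension two. Ishizuka and Nakanishi \cite{IN} then determined the behavior of every solution in a neighborhood of that manifold. More recent work \cite{I1,I2,I3} treats the asymptotic geometry of three and four solitons. We know of no proof of the classification other than the original one, and our aim is to give a simpler one.

\subsection{The main result}
The operator $L:=-\Delta+1-f'(Q)$ has exactly one negative eigenvalue $-\nu_0^2$. Let $\phi>0$ be its eigenfunction with $\|\phi\|_{L^2}=1$, and put
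\[
 \nu:=-\al+\sqrt{\al^2+\nu_0^2},\qquad Y:=(\phi,\nu\phi).
\]
Then $\nu(2\al+\nu)=\nu_0^2$, and $e^{\nu t}Y$ solves the equation linearized at $\vec Q$. For $\zeta=(\zeta_1,\zeta_2)\in(\R^N)^2$, let $\cY(\zeta;\de)$ be the set of $\fy=(\fy^0,\fy^1)\in\cH$ such that
\[
 \|\fy\|_\cH<\de,\qquad \int_{\R^N}[\fy^1+(2\al+\nu)\fy^0]\,\phi(x-\zeta_j)\,dx=0\quad(j=1,2).
\]
In \cite{IN}, $Y$ and $\cY$ are written $Y^+$ and $\cY^{\bf u}_\perp$. Let $j^*:=3-j$.

\begin{theorem}[Ishizuka--Nakanishi \cite{IN}]\label{main}
Let $N\ge1$, $\al>0$ and $2<p<p^\star(N)$. There is $\de\in(0,1)$ such that, whenever $\s_1=-\s_2\in\{\pm1\}$ and $|\zeta_1-\zeta_2|>1/\de$, there are Lipschitz functions
\[
 G_1,G_2:(-\de,\de)\times\cY(\zeta;\de)\to(-\de,\de),\qquad G_0:\cY(\zeta;\de)\to(-\de,\de)^2
\]
for which the following holds. Given $h\in(-\de,\de)^2$ and $\fy\in\cY(\zeta;\de)$, let $u$ solve \eqref{NLKG} with
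\begin{equation}\label{data}
 \vec u(0)=\sum_{j=1,2}\s_j[\vec Q+h_jY](x-\zeta_j)+\fy,
\end{equation}
and put $\Phi_j:=h_j-G_j(h_{j^*},\fy)$.
\begin{enumerate}
\item If $\Phi_1<0$ and $\Phi_2<0$, then $u$ decays.
\item If $\Phi_j=0$ and $\Phi_{j^*}<0$, then $u$ is global and $\vec u(t)\to\s_j\vec Q(x-z_\I)$ in $\cH$ for some $z_\I\in\R^N$.
\item If $\Phi_1=\Phi_2=0$, then $u$ is global and there is $z\in C^1([0,\I);(\R^N)^2)$ with
\[
 \Big\|\vec u(t)-\sum_{j=1,2}\s_j\vec Q(x-z_j(t))\Big\|_\cH\to0,\qquad|z_1(t)-z_2(t)|\to\I.
\]
\item In every other case $u$ blows up.
\end{enumerate}
Moreover, {\rm(3)} occurs exactly when $h=G_0(\fy)$.
\end{theorem}

\subsection{Difficulties and ideas of the proof}
The difficulty, identified in \cite{IN}, is to show that the difference of two solutions keeps its direction in the plane of the two unstable modes. The growth rates of these modes are $\nu+m_1(t)$ and $\nu+m_2(t)$, where the soliton interaction contributes terms of order $1/t$ to $m_j$. Two ideas are taken from \cite{IN}: the odd symmetry of the 2-soliton causes a cancellation in $m_1-m_2$, and the finite speed of propagation isolates a collapsing soliton. The proof is shortened in four ways.

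\begin{itemize}
\item The dynamics near the solitons is not divided into regimes, as it is in \cite[Section 6]{IN}, and no decay rate is derived there. The dissipation, a virial identity and the repulsion show directly that the remainder is square integrable (Proposition \ref{L2}). This also gives convergence to solitons, without a compactness argument.
\item We estimate neither the even part of the solution nor the motion of the barycenter \cite[Section 7]{IN}. Testing the equation against $L^{-1}(f''(Q)\phi^2)$ shows that $m_1-m_2$ is a time derivative up to quadratic terms (Lemma \ref{rates}).
\item During a collapse, the solution is exactly $u^{(1)}+u^{(2)}-u^{(0)}$, where $u^{(1)},u^{(2)}$ start near single solitons and $u^{(0)}$ is small (Lemma \ref{split}). A perturbation of the data passes unchanged to each piece, so one cone estimate serves before, during and after the collapse.
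\item A one-sided comparison principle (Proposition \ref{comp}) gives the Lipschitz graphs first, and connectedness then identifies the solutions on them. The existence of 2-solitons is a consequence, and needs no retraction argument.
\end{itemize}

The other tools are classical: modulation as in \cite{CMYZ,IN}, perturbed energies for damped waves (cf.~\cite{HJ}), the potential well \cite{PS} with the concavity method \cite{Le,GS}, ejection along the unstable mode \cite{NS}, and invariant cones \cite{BJ}. We quote only the local Cauchy theory and the standard facts about $Q$ and $L$ listed in Section \ref{s:basic}. The further results of \cite{IN}, such as the rates in the intermediate dynamics and the symmetric multi-solitons, are not pursued here.

\subsection{Structure of the paper}
Section \ref{s:basic} contains the quoted facts and the dynamics below the ground state. Section \ref{s:exp} sets up coordinates around one or two solitons, and Section \ref{s:near} proves the square integrability. Section \ref{s:col} follows the solutions that leave the solitons. Section \ref{s:diff} compares two solutions, and Section \ref{s:class} completes the proof.

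\subsection{Notation}
We write $\|\cdot\|$ for the norm of $\cH$, $\LR{\cdot,\cdot}$ for the $L^2$ product, and $\xi=(\xi^0,\xi^1)$ for the components of $\xi\in\cH$. The constants $c,C>0$, those implicit in $\lec$, $\sim$ and $O(\cdot)$, and the meaning of ``small'' and ``large'' depend only on $N,\al,p$, unless stated otherwise. If $T=\I$, then $[0,T]$ means $[0,\I)$.

\section{Basic properties of the equation and the ground state}\label{s:basic}
\subsection{The Cauchy problem}
We use the local theory of \cite[Section 2.1]{BRS}. For an interval $I$ with $|I|\le1$, let
\[
 \|\xi\|_{S(I)}:=\|\xi\|_{L^\I(I;\cH)}+\|\xi^0\|_{L^p(I;L^{2p})}.
\]
If $\p_t\xi=(\xi^1,(\Delta-1)\xi^0-2\al\xi^1)+F$, then the Strichartz estimate (the Sobolev inequality if $N\le2$) gives
\begin{equation}\label{Str}
 \|\xi\|_{S(I)}\lec\inf_I\|\xi\|+\|F\|_{L^1(I;\cH)}.
\end{equation}
The direction of time is irrelevant here because $|I|\le1$. By H\"older's inequality,
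\begin{equation}\label{Hol}
 \big\||\xi^0|^s\,\ti\xi^0\big\|_{L^1(I;L^2)}\lec\|\xi\|_{S(I)}^s\|\ti\xi\|_{S(I)}\qquad(s=1,\ p-1).
\end{equation}
Equation \eqref{NLKG} is locally well-posed in $\cH$, with locally finite $S$ norm and an existence time depending only on the norm of the data. Hence a solution that is not global blows up. The speed of propagation is at most one. If two solutions $u$ and $\ti u=u+w$ are bounded by $M$ in $\cH$ on $I$, then
\begin{equation}\label{Lip}
 \|\vec w\|_{S(I)}\le C_M\inf_I\|\vec w\|.
\end{equation}
If they are bounded by $M$ on $[0,t]$, it follows that
\begin{equation}\label{Gron}
 \|\vec w(t)\|\le C_M\exp\Big(C_M\int_0^t(\|\vec u\|+\|\vec{\ti u}\|)\,ds\Big)\|\vec w(0)\|.
\end{equation}
Indeed, the free damped flow does not increase the norm. So on $I=[n,n+1]$ the increment of $\|\vec w\|$ is at most $\|f(\ti u)-f(u)\|_{L^1(I;L^2)}$. This is at most $C_M\|\vec w(n)\|\int_I(\|\vec u\|+\|\vec{\ti u}\|)$, by \eqref{Hol} and by \eqref{Lip} for the pairs $(u,\ti u)$, $(0,u)$ and $(0,\ti u)$.

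\subsection{The ground state}
For the following facts see \cite{BL,K} and the summary in \cite[Section 1.4]{CMYZ}. The function $Q\in H^3$ maximizes $\|g\|_{L^{p+1}}/\|g\|_{H^1}$. The function $\phi$ is radial, and for some $c_0>0$
\begin{equation}\label{decay}
 \lim_{|x|\to\I}|x|^{\frac{N-1}2}e^{|x|}Q(x)=c_0,\quad|\na Q|\lec Q,\quad\phi+|\na\phi|\lec e^{-\sqrt{1+\nu_0^2}\,|x|}.
\end{equation}
The essential spectrum of $L$ is $[1,\I)$, its kernel is spanned by the $\p_iQ$, and $\LR{Lg,g}\gec\|g\|_{H^1}^2$ for $g$ orthogonal to $\phi$ and to $\ker L$.

\subsection{Dynamics below the ground state}
We need the dichotomy of Payne and Sattinger with uniform times. Put $P(\xi):=\LR{\xi^0,\xi^1}+\al\|\xi^0\|_{L^2}^2$.

\begin{lemma}\label{below}
Let $\ka,M>0$, $E(\vec u(0))<E(\vec Q)-\ka$ and $\|\vec u(0)\|<M$. With constants depending also on $\ka$ and $M$, the following hold.
\begin{enumerate}
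\item If $\|u(0)\|_{H^1}<\|Q\|_{H^1}$, then $\|\vec u(t)\|\le Ce^{-ct}\|\vec u(0)\|$ for all $t\ge0$.
\item If $\|u(0)\|_{H^1}>\|Q\|_{H^1}$, then $u$ blows up before the time $C$.
\end{enumerate}
In particular small solutions decay exponentially, and decay is stable under perturbation of the data.
\end{lemma}
\begin{proof}
Let $K(u):=\|u\|_{H^1}^2-\|u\|_{L^{p+1}}^{p+1}$. Then $\frac d{dt}P(\vec u)=\|\dot u\|_{L^2}^2-K(u)$. Since $Q$ is a maximizer and $K(Q)=0$,
\begin{gather*}
 K(u)\ge\|u\|_{H^1}^2\big[1-(\|u\|_{H^1}/\|Q\|_{H^1})^{p-1}\big],\\
 E(\vec u)-E(\vec Q)=\tfrac12\|\dot u\|_{L^2}^2+\tfrac{p-1}{2(p+1)}\big(\|u\|_{H^1}^2-\|Q\|_{H^1}^2\big)+\tfrac1{p+1}K(u).
\end{gather*}
Hence $\|u(t)\|_{H^1}$ never equals $\|Q\|_{H^1}$.

In case (1) these formulas give $\|u\|_{H^1}^2\le\|Q\|_{H^1}^2-\ka$, so $K(u)\gec\|u\|_{H^1}^2$ and $E(\vec u)\sim\|\vec u\|^2$. For small $\la>0$ we have $E+\la P\sim\|\vec u\|^2$ and $\frac d{dt}(E+\la P)\le-c\|\vec u\|^2$, which proves the claim.

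In case (2), suppose that $u$ exists on $[0,T]$. For $s>0$ let
\begin{align*}
 H(t)&:=\tfrac12\|u(t)\|_{L^2}^2+\al\int_0^t\|u\|_{L^2}^2+\al(T-t)\|u(0)\|_{L^2}^2+\tfrac\ka2(t+s)^2,\\
 Z(t)&:=\|\dot u(t)\|_{L^2}^2+2\al\int_0^t\|\dot u\|_{L^2}^2+\ka.
\end{align*}
Then $\dot H=\LR{u,\dot u}+2\al\int_0^t\LR{u,\dot u}+\ka(t+s)$, so $\dot H^2\le2HZ$. By \eqref{diss},
\[
 \ddot H=\tfrac d{dt}P(\vec u)+\ka\ge\tfrac{p+3}2\|\dot u\|_{L^2}^2+(p+1)\big(E(\vec Q)-E(\vec u)\big)\ge\tfrac{p+3}2Z.
\]
Thus the positive function $H^{-(p-1)/4}$ is concave on $[0,T]$, which forces $\frac{p-1}4T\dot H(0)<H(0)$. Choose $s=s(\ka,M)$ so that $\frac{p-1}4\dot H(0)\ge\al M^2+1$. Then $2T<M^2+\ka s^2$.
\end{proof}

\section{Expansion around one or two solitons}\label{s:exp}
We treat $J=\{1\}$, $\{2\}$ and $\{1,2\}$ together, with $\s_1=-\s_2$ fixed. Given centers $z=(z_j)_{j\in J}$, we write $g_j:=\s_jg(x-z_j)$ for a profile $g$ such as $Q$, $\phi$ or $Y$. Let
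\begin{gather*}
 Q_\Si:=\sum_{j\in J}Q_j,\qquad \vec Q_\Si:=(Q_\Si,0),\qquad W:=f(Q_\Si)-\sum_{j\in J}f(Q_j),\\
 L_\Si:=-\Delta+1-f'(Q_\Si),\qquad \cE(\xi):=\LR{L_\Si\xi^0,\xi^0}+\|\xi^1\|_{L^2}^2,\\
 \ell_j(\xi):=\frac{\LR{\xi^1+(2\al+\nu)\xi^0,\phi_j}}{2\al+2\nu},\qquad \pi_j(\xi):=\LR{\xi^1+2\al\xi^0,\na Q_j}\in\R^N.
\end{gather*}
Note that $\ell_j(Y_j)=1$. When needed, the centers are shown in brackets, as in $\ell_j[z]$. Fix $\theta$ with $1<\theta<\min(2,\sqrt{1+\nu_0^2})$, and put
\[
 D:=|z_1-z_2|,\qquad q:=Q(z_1-z_2),\qquad d:=e^{-\theta D/2}.
\]
We always assume that $D$ is large. If $|J|=1$, we set $D=\I$ and $q=d=0$, and omit all terms that involve $j^*$.

\subsection{Soliton interactions}
With $\beta:=(\theta-1)/2$, the decay \eqref{decay} and the triangle inequality give
\begin{equation}\label{int1}
 q\lec d,\qquad d^2\lec e^{-\beta D}q,\qquad|\phi_j|\big(|\phi_{j^*}|+Q_{j^*}^2\big)\lec d^2e^{-c|x-z_j|}.
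\end{equation}
Since $|f'(Q_\Si)-f'(Q_j)|\lec|Q_{j^*}|$, they also give
\begin{equation}\label{int2}
 \|(f'(Q_\Si)-f'(Q_j))g_j\|_{L^2}+\|Q_{j^*}g_j\|_{L^1}\lec d\,\|e^{\theta|x|/2}g\|_{L^2}.
\end{equation}

\begin{lemma}\label{force}
Let $J=\{1,2\}$ and $e_j:=(z_{j^*}-z_j)/D$. Then
\[
 \|W\|_{L^2}+|E(\vec Q_\Si)-2E(\vec Q)|\lec q,\qquad\LR{W,e_j\cdot\na Q_j}\gec q.
\]
\end{lemma}
\begin{proof}
By \eqref{decay}, $Q(x-y)\lec Q(y)(1+|x|)^Ne^{|x|}$. As $p>2$, the first estimate follows from
\[
 |W|\lec\sum_j|Q_j|^{p-1}|Q_{j^*}|,\qquad|E(\vec Q_\Si)-2E(\vec Q)|\lec\sum_j\int|Q_j|^p|Q_{j^*}|\,dx.
\]
For the second, we may assume that $\s_j=1$, $z_j=0$ and $e_j=(1,0,\dots,0)$. As $D\to\I$, we have pointwise $Q_{j^*}/q\to-e^{x_1}$, and so $W/q\to-f'(Q)e^{x_1}$. Since $|W|\lec|Q_1Q_2|$, dominated convergence yields
\[
 q^{-1}\LR{W,\p_1Q}\to-\int e^{x_1}\p_1(Q^p)\,dx=\int e^{x_1}Q^p\,dx>0.\qedhere
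\]
\end{proof}

\subsection{The linearized energy}
\begin{lemma}\label{coer}
There is $C_0>0$ such that for all $\xi\in\cH$,
\[
 \|\xi\|^2\sim\cE(\xi)+C_0\sum_{j\in J}\big(\ell_j(\xi)^2+|\pi_j(\xi)|^2\big).
\]
\end{lemma}
\begin{proof}
Let first $Q_\Si=Q$. If $\ell_j(\xi)=0$ and $\pi_j(\xi)=0$, then
\[
 \xi^0=s\phi+k+g,\qquad\xi^1=-(2\al+\nu)s\phi-2\al k+\ti g,
\]
where $k\in\ker L$ and $g,\ti g$ are orthogonal to $\phi$ and $\ker L$. Hence
\[
 \cE(\xi)=2\al(2\al+\nu)s^2+4\al^2\|k\|_{L^2}^2+\LR{Lg,g}+\|\ti g\|_{L^2}^2\gec\|\xi\|^2.
\]
A general $\xi$ is within $O(|\ell_j(\xi)|+|\pi_j(\xi)|)$ of this subspace, so the case $|J|=1$ follows. For $|J|=2$, take $\chi^{(1)},\chi^{(2)}$ whose squares sum to $1$, with $\chi^{(j)}=1$ on $|x-z_j|\le D/3$ and $|\na\chi^{(j)}|\lec1/D$. As $D\to\I$, $\cE(\xi)$ is the sum of the one-soliton forms at $\chi^{(j)}\xi$ up to $o(\|\xi\|^2)$, while $\ell_j$ and $\pi_j$ take the same values at $\xi$ and $\chi^{(j)}\xi$ up to $o(\|\xi\|)$. Add the two one-soliton estimates.
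\end{proof}

\subsection{Modulation of the centers}
Let $\cN_J(r)$ be the open set of all
\begin{equation}\label{tube}
 U=\vec Q_\Si[\bar z]+\xi\quad\text{with}\quad\|\xi\|<r,\quad D[\bar z]>1/r.
\end{equation}
We write $\cN_1,\cN_2,\cN_{12}$ for the three choices of $J$.

\begin{lemma}\label{mod}
For small $r_0$ there is a map $U\mapsto z$ on $\cN_J(r_0)$, of class $C^1$ in time along solutions, such that $V:=U-\vec Q_\Si[z]$ satisfies $\pi_j(V)=0$ for $j\in J$. Put $a_j:=\ell_j(V)$. If \eqref{tube} holds with $r\le r_0$, then
\begin{equation}\label{center}
 |z-\bar z|+\|V\|\lec r,\qquad a_j=\ell_j[\bar z](\xi)+O(r^2).
\end{equation}
\end{lemma}
\begin{proof}
The map $z\mapsto(\pi_j[z](U-\vec Q_\Si[z]))_{j\in J}$ is $O(r)$ at $\bar z$, and its derivative is $2\al\|\p_1Q\|_{L^2}^2\,\mathrm{Id}+O(r+|z-\bar z|)$. So it has a unique zero in a ball of fixed radius around $\bar z$, at distance $O(r)$ from $\bar z$. Because the signs are opposite, any two choices of $\bar z$ in \eqref{tube} are $o(1)$ apart as $r_0\to0$, so they give the same zero. The map is $C^1$ in $(z,U)$ for $U\in L^2\times H^{-1}$, which gives the regularity in time. Finally,
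\[
 V=\xi+\sum_{k\in J}(z_k-\bar z_k)\cdot\na\vec Q_k+O(r^2),
\]
where $\ell_j(\na\vec Q_j)=0$ and $\ell_j(\na\vec Q_{j^*})=O(d)=O(r)$. Also $\ell_j[z]-\ell_j[\bar z]=O(r)$.
\end{proof}

For a solution in $\cN_J(r_0)$ we use these centers from now on, decreasing $r_0$ when necessary. We write
\[
 u=Q_\Si+v,\quad V=(v,\dot u),\quad a=(a_j)_{j\in J},\quad\rho:=\|V\|,\quad\eta:=\rho+d.
\]
By Taylor's formula and Lemma \ref{force},
\begin{equation}\label{Eexp}
 E(\vec u)-|J|E(\vec Q)=\tfrac12\cE(V)+O(q+\rho^3).
\end{equation}
Hence Lemma \ref{coer} gives
\begin{equation}\label{Ebd}
 c\rho^2\le E(\vec u)-|J|E(\vec Q)+C(|a|^2+q).
\end{equation}

\subsection{Decomposition of the equation}
With $\cA\xi:=(\xi^1,-L_\Si\xi^0-2\al\xi^1)$, equation \eqref{NLKG} reads
\begin{equation}\label{eqV}
 \p_tV=\cA V+\Big(\sum_{k\in J}\dot z_k\cdot\na Q_k,\ W+R\Big),\qquad|R|\lec v^2+|v|^p,
\end{equation}
where $R:=f(u)-f(Q_\Si)-f'(Q_\Si)v$. In particular $\|R\|_{H^{-1}}\lec\rho^2$. Fix $\la\in\R$ and $g\in H^2$ with $e^{\theta|x|/2}g\in L^2$. By \eqref{eqV} and \eqref{int2},
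\begin{equation}\label{test}
\begin{split}
 \frac d{dt}\LR{\dot u+\la v,g_j}={}&(\la-2\al)\LR{\dot u,g_j}-\LR{v,(Lg)_j}+\LR{W,g_j}\\
 &+\la\dot z_j\cdot\LR{\na Q,g}+O(\eta^2+\eta|\dot z|).
\end{split}
\end{equation}
For $(\la,g)=(2\al,\p_iQ)$ the left side vanishes. This gives first $|\dot z|\lec q+\eta^2\lec\eta$, and then
\[
 2\al\|\p_1Q\|_{L^2}^2\,\dot z_j=-\LR{W,\na Q_j}+O(\eta^2).
\]
If $|J|=2$, then $\dot D=-\sum_je_j\cdot\dot z_j$, so Lemma \ref{force} and \eqref{int1} yield the repulsion
\begin{equation}\label{repel}
 \dot D\ge cq-C\rho^2.
\end{equation}
Taking also $(\la,g)=(2\al+\nu,\phi)$, we obtain
\begin{equation}\label{eqa}
 |\dot z|+|\dot a-\nu a|\lec q+\rho^2.
\end{equation}

The next lemma says that only the unstable modes grow under the linearized flow.

\begin{lemma}\label{lin}
Let $\vec u\in\cN_J(r_0)$ on $[0,T]$, and let $\xi\in C([0,T];\cH)$ solve $\p_t\xi=\cA\xi+F$. Then $\ga:=\xi-\sum_{j\in J}\ell_j(\xi)Y_j$ satisfies
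\[
 \|\ga(t)\|\lec\|\xi(0)\|+\int_0^t\big(\eta\|\xi\|+\|F\|\big)\,ds.
\]
\end{lemma}
\begin{proof}
Let $\omega$ be the integrand. By \eqref{int2}, $\ell_j\cA-\nu\ell_j$, $\pi_j\cA$ and $\cA Y_j-\nu Y_j$ have norm $O(d)$. The time derivatives of $\ell_j$, $\pi_j$, $Y_j$ and of the form $\cE$ have norm $O(|\dot z|)=O(\eta)$. Hence $\frac d{dt}\ell_j(\xi)=\nu\ell_j(\xi)+O(\omega)$, and so $\p_t\ga=\cA\ga+O(\omega)$ in $\cH$. Also $\ell_j(\ga)=O(d\|\xi\|)$. Therefore
\[
 \frac d{dt}\cE(\ga)=-4\al\|\ga^1\|_{L^2}^2+O(\omega\|\ga\|),\qquad\Big|\frac d{dt}\ell_j(\ga)\Big|+\Big|\frac d{dt}\pi_j(\ga)\Big|\lec\omega.
\]
So the quadratic form of Lemma \ref{coer}, evaluated at $\ga$, has derivative at most $C\omega\|\ga\|$. Its square root therefore increases by at most $C\int_0^t\omega$.
\end{proof}

\section{Dynamics near the solitons}\label{s:near}
On an interval $[0,T]$, we write $I_n:=[n,n+1]\cap[0,T]$ for the integers $0\le n\le T$.

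\begin{prop}\label{L2}
Let $r\le r_0$, and let $u$ be a solution with $\vec u\in\cN_J(r)$ on $[0,T]$. Then $D(t)\ge D(0)-1$ on $[0,T]$, and
\begin{equation}\label{sq}
 \int_0^T\eta^2\,dt+\sum_n\|V\|_{S(I_n)}^2\lec r^2.
\end{equation}
If $T=\I$, then $\eta(t)\to0$. If in addition $|J|=1$, then $z(t)$ converges.
\end{prop}
\begin{proof}
For the estimates we may assume $T<\I$. By \eqref{diss} and \eqref{Eexp}, $\int\|\dot u\|_{L^2}^2\lec r^2$. Since $\pi_j(V)=0$, the terms with $\dot z$ drop out of the derivative of $P(V)$. Thus \eqref{eqV} and \eqref{eqa} give
\begin{align*}
 \tfrac d{dt}P(V)&=2\|\dot u\|_{L^2}^2-\cE(V)+O(\rho d+\rho^3),\\
 \tfrac d{dt}|a|^2&=2\nu|a|^2+O(\rho d+\rho^3).
\end{align*}
As $\rho^2\sim\cE(V)+C_0|a|^2$, it follows that
\[
 c\rho^2\le2\|\dot u\|_{L^2}^2+\frac d{dt}\Big[\frac{C_0}{2\nu}|a|^2-P(V)\Big]+Cd^2,
\]
so $\int\rho^2\lec r^2+\int d^2$. If $|J|=2$, then \eqref{int1} and \eqref{repel} give
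\[
 \int d^2\lec\int e^{-\beta D}(\dot D+C\rho^2)\lec\big(\sup e^{-\beta D}\big)\Big(1+\int\rho^2\Big)\lec r^2\Big(1+\int\rho^2\Big).
\]
The two bounds imply $\int\eta^2\lec r^2$. Then \eqref{repel} gives $D(t)\ge D(0)-Cr^2$.

Next, \eqref{Str} applied to \eqref{eqV} gives, for $I\subset I_n$,
\[
 \|V\|_{S(I)}\lec\inf_I\rho+\int_I\eta+\|v\|_{L^p(I;L^{2p})}^p.
\]
By continuity in the endpoint of $I$ we get $\|v\|_{L^p(I_n;L^{2p})}\lec r$, so the last term can be absorbed. Hence $\|V\|_{S(I_n)}\lec\|\eta\|_{L^2(I_n)}$ if $|I_n|=1$, and $\|V\|_{S(I_n)}\lec r$ on the last interval. This proves \eqref{sq}.

Let $T=\I$. Then $\eta\to0$ along a sequence, so the monotone energy tends to $|J|E(\vec Q)$. The functions $a$ and $d$ are square integrable with bounded derivatives, so they tend to $0$. By \eqref{Ebd}, $\rho\to0$. If $|J|=1$, then $|\dot z|\lec\rho^2$ is integrable.
\end{proof}

\begin{cor}\label{trap}
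There is $\e_0>0$ with the following property. If $r$ is small and $\vec u(0)\in\cN_J(r)$, then as long as $|a|\le\e_0$, the solution exists and $\vec u(t)\in\cN_J(C(r+|a(t)|))$.
\end{cor}
\begin{proof}
While $\vec u$ stays in $\cN_J(r_0)$, we have $D(t)\ge D(0)-1\gec1/r$, so $q\lec r^2$. By \eqref{diss}, \eqref{Eexp} and \eqref{Ebd}, $\rho\lec r+|a|$. This is the stated inclusion. For small $r$ and $\e_0$ it prevents both blow-up and exit from $\cN_J(r_0)$.
\end{proof}

\section{Collapse of solitons}\label{s:col}
\subsection{Collapse of one soliton}
\begin{prop}\label{one}
Let $r$ be small and $\vec u(0)\in\cN_j(r)$. Define the exit time $T:=\inf\{t\ge0:|a(t)|\ge r^{3/2}\}$. Then $\vec u\in\cN_j(Cr)$ on $[0,T]$, and $u$ is of one of three types.
\begin{itemize}
\item[$(0)$] $T=\I$, and $\vec u(t)\to\s_j\vec Q(x-z_\I)$ for some $z_\I\in\R^N$.
\item[$(-)$] $T<\I$, $a(T)<0$, and $\|\vec u(t)\|\lec\min(1,r^{-C}e^{-c(t-T)})$ for all $t\ge0$.
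\item[$(+)$] $T<\I$, $a(T)>0$, and all solutions with data in some neighborhood of $\vec u(0)$ blow up before the time $T+C|\log r|$.
\end{itemize}
\end{prop}
\begin{proof}
Corollary \ref{trap} and Proposition \ref{L2} give the first claim and the case $T=\I$. Let $T<\I$. Let $\e\le\e_0$ be a small constant and $r\le\e^2$. While $r^{3/2}\le|a|\le\e$, we have $|\dot a-\nu a|\lec r^2+a^2$, hence $\dot a/a\ge\nu/2$. So $a$ keeps its sign and reaches $\pm\e$ at a time $T'\le T+C|\log r|$. On $[0,T']$ we have $\vec u\in\cN_j(C\e)$. Apply Lemma \ref{lin} to \eqref{eqV}, using \eqref{Hol}, \eqref{eqa} and \eqref{sq}. It gives
\[
 \vec u(T')=\vec Q_j\pm\e Y_j+O(\e^2).
\]
Since $\cE(Y_j)=\nu^2-\nu_0^2=-2\al\nu$, we obtain
\begin{align*}
 E(\vec u(T'))&=E(\vec Q)-\al\nu\e^2+O(\e^3),\\
 \|u(T')\|_{H^1}^2&=\|Q\|_{H^1}^2\pm2\e\LR{Q^p,\phi}+O(\e^2).
\end{align*}
Fix $\e$ small, and apply Lemma \ref{below} from the time $T'$. Its hypotheses are open conditions, so they hold for nearby solutions as well.
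\end{proof}

\subsection{Splitting of two solitons}
Fix a smooth $\chi$ that equals $1$ on $|x|\le1/8$ and is supported in $|x|\le1/4$. Suppose that $r$ is small and
\begin{equation}\label{near}
 \vec u(0)=\vec Q_\Si[z]+\xi,\qquad\|\xi\|<r,\qquad D[z]>1/r.
\end{equation}
In this subsection $z$ need not satisfy the orthogonality conditions. For $J=\{1,2\}$, put $X^{(j)}:=\chi((x-z_j)/D)\vec Q_j$. The \emph{splitting of $u$ at $z$} consists of the three solutions of \eqref{NLKG} with the data
\[
 \vec u^{(0)}(0)=\vec u(0)-X^{(1)}-X^{(2)},\qquad\vec u^{(j)}(0)=\vec u(0)-X^{(j^*)}\quad(j=1,2).
\]

\begin{lemma}\label{split}
We have $\|\vec u^{(0)}(t)\|\lec re^{-ct}$ for $t\ge0$. For $j=1,2$, the data $\vec u^{(j)}(0)$ lie in $\cN_j(2r)$ and have the unstable coordinate $\ell_j(\xi)+O(r^2)$. For $t<D/4$, the solution $u$ exists on $[0,t]$ if and only if both $u^{(1)}$ and $u^{(2)}$ do, and then
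\begin{equation}\label{super}
 u=u^{(1)}+u^{(2)}-u^{(0)}.
\end{equation}
\end{lemma}
\begin{proof}
Since $\|X^{(j)}-\vec Q_j\|\le r^2$, the first two claims follow from Lemma \ref{below} and \eqref{center}. By the finite speed of propagation, $u^{(j)}-u^{(0)}$ is supported in $|x-z_j|\le D/4+t$. These two balls are disjoint for $t<D/4$, so at each point
\[
 f(u^{(1)}+u^{(2)}-u^{(0)})=f(u^{(1)})+f(u^{(2)})-f(u^{(0)}).
\]
Uniqueness gives \eqref{super} as long as both pieces exist. Then $\|\vec u-\vec u^{(0)}\|\ge\|\vec u^{(j)}-\vec u^{(0)}\|$, so $u$ blows up as soon as one of the pieces does.
\end{proof}

\begin{cor}\label{bup}
For any $J$, if \eqref{near} holds and $\ell_j(\xi)\ge r^{4/3}$ for some $j\in J$, then $u$ blows up before the time $C|\log r|$.
\end{cor}
\begin{proof}
If $|J|=1$, then by \eqref{center} $u$ has type $(+)$ with exit time $0$. If $|J|=2$, the same is true of $u^{(j)}$, and $C|\log r|<D/4$.
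\end{proof}

\subsection{The five types of behavior}
From now on $\de$ is small, $|\zeta_1-\zeta_2|>1/\de$, and $\tau:=\de^{-1/2}$. Thus $|\log\de|\ll\tau\ll1/\de$. Each point of $\cU:=(-\de,\de)^2\times\cY(\zeta;\de)$ defines a solution by \eqref{data}. Let $\cD$ and $\cB$ be the subsets of $\cU$ on which it decays and blows up, respectively. Let $\cM_j$ and $\cM_{12}$ be those on which it behaves as in the conclusions of (2) and (3) of Theorem \ref{main}. These five sets are disjoint.

\begin{prop}\label{five}
\
\begin{enumerate}
\item The five sets cover $\cU$. The sets $\cD$ and $\cB$ are open, and $\cM_j$ does not meet the closure of $\cM_{j^*}$.
\item On $\cM_j\cup\cM_{12}$ we have $|h_j|<\de/2$. The points with $\max(h_1,h_2)\ge\de/2$ lie in $\cB$, and those with $\max(h_1,h_2)\le-\de/2$ lie in $\cD$.
\item On $\cM_{12}$ we have $\vec u\in\cN_{12}(C\de)$ for all $t\ge0$.
\item On $\cM_j$ there is $T<\I$ such that $\vec u\in\cN_{12}(C\de)$ on $[0,T]$ and $a_{j^*}(T)\le-\de/4$. If $u$ is split at the time $T$ and the centers $z(T)$, then
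\[
 \vec u^{(j)}\in\cN_j(C\de)\ \text{ on }[T,T+\tau],\qquad\vec u\in\cN_j(C\de)\ \text{ on }[T+\tau,\I),
\]
and $\|\vec u-\vec u^{(j)}\|\le\de$ at the time $T+\tau$.
\end{enumerate}
\end{prop}
\begin{proof}
We have $\vec u(0)\in\cN_{12}(C\de)$, and $a_j(0)=h_j+O(\de^2)$ by \eqref{center}. Let $T$ be the first time at which $\max_j|a_j|\ge\de/4$. By Corollary \ref{trap}, $\vec u\in\cN_{12}(C\de)$ on $[0,T]$. If $T=\I$, then the point lies in $\cM_{12}$ by Proposition \ref{L2}.

Otherwise split $u$ at the time $T$ and the centers $z(T)$, noting that $D/4>2\tau$. Apply Proposition \ref{one} to $u^{(j)}$ with $r\sim\de$, and call its exit time $T+T_j$. If $|a_j(T)|\ge\de/4$, then $T_j=0$ and the type of $u^{(j)}$ is the sign of $a_j(T)$. This happens for at least one $j$, so there are three cases.
\begin{itemize}
\item[(a)] Some $u^{(j)}$ has type $(+)$ and $T_j\le\tau$. Then it blows up before $T+2\tau$, and so does $u$. The same holds for nearby data, split at the same time and centers.
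\item[(b)] Both pieces have type $(-)$ and $T_1,T_2\le\tau$. Then $\|\vec u(T+2\tau)\|\le\de$ by \eqref{super}, so $u$ decays.
\item[(c)] $T_j>\tau$ for one $j$, and $a_{j^*}(T)\le-\de/4$. At the time $T+\tau$, \eqref{super} gives $\|\vec u-\vec u^{(j)}\|\le\de$, so $\vec u\in\cN_j(C\de)$. Apply Proposition \ref{one} to $u$ from this time. Either $u$ decays, or it blows up together with all nearby solutions, or the point lies in $\cM_j$ and (4) holds. Nearby solutions also enter $\cN_j(C\de)$, so by the same proposition they are not in $\cM_{j^*}$.
\end{itemize}
This proves (1), (3) and (4). If $|h_j|\ge\de/2$, then $T=T_j=0$ and the type of $u^{(j)}$ is the sign of $h_j$. This proves (2).
\end{proof}

\section{Difference estimates}\label{s:diff}
\subsection{The growth rates of the unstable modes}
Along a solution in $\cN_J(r_0)$, define
\[
 m_j:=\frac{\LR{f'(u)-f'(Q_j),\phi_j^2}}{2\al+2\nu}=O(\eta).
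\]
Proposition \ref{L2} does not control $\int m_j\,dt$. The following cancellation is the key step.

\begin{lemma}\label{rates}
If $r\le r_0$ and $\vec u\in\cN_{12}(r)$ on $[t_1,t_2]$, then $\big|\int_{t_1}^{t_2}(m_1-m_2)\,dt\big|\lec r$.
\end{lemma}
\begin{proof}
The function $f''(Q)\phi^2$ is radial, hence orthogonal to $\ker L$. So there is a radial $\psi\in H^2$ with
\[
 L\psi=f''(Q)\phi^2.
\]
The function $(1-\Delta)\psi=f'(Q)\psi+f''(Q)\phi^2$ lies in $e^{-|x|}L^2$, and the kernel of $(1-\Delta)^{-1}$ lies in $e^{-\theta|x|/2}L^1$. Hence $e^{\theta|x|/2}\psi\in L^2$.

For $0<|s|\le\|Q\|_{L^\I}$ and $y\in\R$ we have
\[
 |f'(s+y)-f'(s)-f''(s)y|\lec(y^2+|y|^p)/|s|.
\]
Indeed, the left side is $O(|s|^{p-3}y^2)$ if $|y|\le|s|/2$, and $O(|y|^{p-1})$ otherwise. Take $s=Q_j$ and $y=Q_{j^*}+v$, and use $\phi^2/Q\lec\phi$ and \eqref{int1}. Since $f''$ is odd, we get
\[
 (2\al+2\nu)m_j=\LR{Q_{j^*}+v,(L\psi)_j}+O(\eta^2).
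\]
Now eliminate $\LR{v,(L\psi)_j}$ by \eqref{test} with $(\la,g)=(2\al,\psi)$. As $\LR{\na Q,\psi}=0$,
\[
 (2\al+2\nu)m_j=\LR{Q_{j^*},(L\psi)_j}+\LR{W,\psi_j}-\frac d{dt}\LR{\dot u+2\al v,\psi_j}+O(\eta^2).
\]
At each time, the isometry $g(x)\mapsto-g(z_1+z_2-x)$ of $L^2$ exchanges $g_1$ and $g_2$ for every radial profile $g$, and it fixes $W$. So the first two terms on the right are the same for $j=1$ and $j=2$. Subtract, integrate, and use \eqref{sq}.
\end{proof}

\subsection{Difference estimate near the solitons}
\begin{lemma}\label{cone}
For each $A\ge1$ there is $A'$ such that the following holds when $\de$ is small depending on $A$. Let $u$ be a solution with $\vec u\in\cN_J(A\de)$ on $[0,T]$, where $T\le\I$. Let $\ti u=u+w$ be another solution, and put $b_k:=\ell_k(\vec w)$, using the centers of $u$. Suppose that for some $j\in J$,
\[
 \|\vec w(0)\|\le Ab_j(0),\qquad0<b_j(0)\le2\sqrt\de.
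\]
Then either $\ti u$ blows up before the time $T+C|\log\de|$, or else $T<\I$ and
\[
 \|\vec w(T)\|\le A'b_j(T),\qquad e^{\nu T/2}b_j(0)\le b_j(T)<\sqrt\de.
\]
\end{lemma}
\begin{proof}
Let $A'>A$, to be chosen. We work on an interval $[0,T']\subset[0,T]$ on which $\ti u$ exists and
\begin{equation}\label{boot}
 \|\vec w\|\le A'b_j,\qquad0<b_j\le2\sqrt\de.
\end{equation}
Implicit constants do not depend on $A$ or $A'$. The symbol $o(1)$ refers to $\de\to0$ with $A$ and $A'$ fixed, uniformly in the solutions and in $T'$. Put $\ga:=\vec w-\sum_kb_kY_k$.

\emph{Step 1: the unstable modes.} For $k\in J$, the equation for $w$ gives
\begin{align*}
 (2\al+2\nu)(\dot b_k-\nu b_k)={}&\LR{(f'(u)-f'(Q_k))w,\phi_k}\\
 &-\LR{\dot w+(2\al+\nu)w,\dot z_k\cdot\na\phi_k}+O(\|\vec w\|^2).
\end{align*}
Insert $\vec w=b_kY_k+b_{k^*}Y_{k^*}+\ga$. The first part contributes $(2\al+2\nu)m_kb_k$, because $\LR{\phi,\na\phi}=0$. The second contributes $O(\eta^2|b_{k^*}|)$ by \eqref{int1} and \eqref{int2}. The third contributes $O(\eta\|\ga\|)$ by \eqref{int2} and H\"older's inequality in $L^{p+1}$. Thus
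\begin{equation}\label{eqb}
 \dot b_k=(\nu+m_k)b_k+O\big(\eta^2\|\vec w\|+\eta\|\ga\|+\|\vec w\|^2\big).
\end{equation}
With \eqref{boot}, this gives $\dot b_j=(\nu+o(1))b_j\ge\nu b_j/2$. In particular $\int b_j\,dt+\sum_nb_j(n)\lec\sqrt\de$.

\emph{Step 2: the other modes.} We have $\p_t\vec w=\cA\vec w+(0,F)$ with
\[
 |F|\lec(|v|+|w|+|v|^{p-1}+|w|^{p-1})|w|.
\]
Let $\mu_n:=\|\eta\|_{L^2(I_n)}+\|V\|_{S(I_n)}+\|\vec w\|_{S(I_n)}$. By \eqref{Lip}, $\|\vec w\|_{S(I_n)}\lec A'b_j(n)$. So $\|\mu\|_{\ell^2}=o(1)$ by \eqref{sq} and Step 1. By \eqref{Hol},
\[
 \int_{I_n}\big(\eta\|\vec w\|+\|F\|_{L^2}\big)dt\lec A'\mu_nb_j(n).
\]
Lemma \ref{lin} and the growth of $b_j$ now show that $y:=\|\ga\|/b_j$ satisfies
\[
 y(t)\lec Ae^{-\nu t/2}+A'\sum_{0\le n\le t}e^{-\nu(t-n)/2}\mu_n.
\]
By Young's inequality, $\|y\|_{L^\I}+\|y\|_{L^2}\lec A$.

\emph{Step 3: the direction.} If $|J|=2$, let $\ka:=b_{j^*}/b_j$. By \eqref{eqb} and \eqref{boot},
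\[
 |\dot\ka-(m_{j^*}-m_j)\ka|\lec(A')^3(\eta^2+\eta y+b_j).
\]
The integral of the right side is $o(1)$, by \eqref{sq} and Steps 1 and 2. By Lemma \ref{rates}, the integrating factor is $1+o(1)$ on every subinterval. Hence $|\ka|\lec A$.

\emph{Step 4: conclusion.} Steps 2 and 3 give $\|\vec w\|\le C_1Ab_j$, with $C_1\ge1$ independent of $A$ and $A'$. Choose $A':=2C_1A$. By continuity, $\ti u$ exists and \eqref{boot} persists until either $t=T$ or $b_j\ge\sqrt\de$. The latter must occur if $T=\I$, as $b_j$ grows exponentially. When it occurs, $\vec{\ti u}=\vec Q_\Si+V+\vec w$ satisfies \eqref{near} with $r=3A'\sqrt\de$, and
\[
 \ell_j(V+\vec w)\ge\sqrt\de-CA\de\ge r^{4/3}.
\]
So Corollary \ref{bup} applies to $\ti u$.
\end{proof}

\subsection{Difference estimate through the collapse}
\begin{prop}\label{comp}
Let $(h,\fy)\in\cM_j\cup\cM_{12}$ and $(\ti h,\ti\fy)\in\cU$. If
\[
 \ti h_j-h_j>\tfrac12\big(|\ti h_{j^*}-h_{j^*}|+\|\ti\fy-\fy\|\big),
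\]
then $(\ti h,\ti\fy)\in\cB$.
\end{prop}
\begin{proof}
We may take $j=1$. Let $u$ and $\ti u=u+w$ be the two solutions, and suppose that $\ti u$ is global. We apply Lemma \ref{cone} at most three times, so each $A$ below depends only on $N,\al,p$. If $\|\xi\|\lec\ell_1(\xi)$, then moving the center by $O(\de)$, or changing $\xi$ by $o(\|\xi\|)$, multiplies $\ell_1(\xi)$ by $1+o(1)$. By \eqref{center}, each change of center below is $O(\de)$.

\emph{Before the collapse.} We have $\|\vec w(0)\|\lec\ti h_1-h_1<2\de$ and $\ell_1(\vec w(0))=(1+O(\de))(\ti h_1-h_1)$. If $(h,\fy)\in\cM_{12}$, then Lemma \ref{cone} with $T=\I$ gives a contradiction. Otherwise take $T$ from Proposition \ref{five}(4). The lemma gives
\[
 0<\|\vec w(T)\|\lec\ell_1(\vec w(T))<\sqrt\de.
\]

\emph{During the collapse.} Split both $u$ and $\ti u$ at the time $T$ and the centers $z(T)$ of $u$. The three differences $w^{(i)}:=\ti u^{(i)}-u^{(i)}$ all have the data $\vec w(T)$. Since $\ti u$ is global, $\ti u^{(1)}$ exists up to $T+2\tau$ by Lemma \ref{split}. So Lemma \ref{cone}, applied to $u^{(1)}$ and $\ti u^{(1)}$ on $[T,T+\tau]$, gives
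\begin{equation}\label{w1}
 e^{\nu\tau/2}\|\vec w(T)\|\lec\|\vec w^{(1)}(T+\tau)\|\lec\ell_1(\vec w^{(1)}(T+\tau))<\sqrt\de.
\end{equation}
In particular $\|\vec w(T)\|\le\de^2$, so Lemma \ref{split} applies to both solutions with $r\sim\de$. As $a_2(T)\le-\de/4$, both $u^{(2)}$ and $\ti u^{(2)}$ have type $(-)$ and exit at the time $T$. Thus for $i=0,2$ the norms of $\vec u^{(i)}$ and $\vec{\ti u}^{(i)}$ are $O(1)$, and their integrals over $[T,\I)$ are $O(|\log\de|)$. By \eqref{Gron} and \eqref{w1}, at the time $T+\tau$ we have
\[
 \|\vec w^{(0)}\|+\|\vec w^{(2)}\|\lec\de^{-C}\|\vec w(T)\|=o(\|\vec w^{(1)}\|).
\]

\emph{After the collapse.} By \eqref{super}, $w=w^{(1)}+w^{(2)}-w^{(0)}$. Hence $0<\|\vec w\|\lec\ell_1(\vec w)\le2\sqrt\de$ at the time $T+\tau$. Since $\vec u\in\cN_1(C\de)$ on $[T+\tau,\I)$, Lemma \ref{cone} shows that $\ti u$ blows up. This is a contradiction.
\end{proof}

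\section{Classification around 2-solitons}\label{s:class}
We now prove Theorem \ref{main}, using only Propositions \ref{five} and \ref{comp}.

\subsection{The Lipschitz graphs}
Any two points of $\cM_j\cup\cM_{12}$ satisfy
\[
 |\ti h_j-h_j|\le\tfrac12\big(|\ti h_{j^*}-h_{j^*}|+\|\ti\fy-\fy\|\big),
\]
since otherwise one of them would lie in $\cB$. Following McShane \cite{Mc}, define for $s\in\R$
\[
 G_j(s,\fy):=\max\Big\{-\tfrac\de2,\ \sup_{(\ti h,\ti\fy)\in\cM_j\cup\cM_{12}}\Big[\ti h_j-\tfrac12\big(|s-\ti h_{j^*}|+\|\fy-\ti\fy\|\big)\Big]\Big\},
\]
with $\sup\varnothing=-\I$. Then $G_j$ is $\frac12$-Lipschitz. By Proposition \ref{five}(2), $|G_j|\le\de/2$ and
\begin{equation}\label{graph}
 \Phi_j=0\quad\text{on }\cM_j\cup\cM_{12}.
\end{equation}
For fixed $\fy$, the map $h\mapsto(G_1(h_2,\fy),G_2(h_1,\fy))$ is a contraction of $\R^2$ in the maximum norm. Hence $h\mapsto(\Phi_1,\Phi_2)$ is a homeomorphism of $\R^2$. Its unique zero $G_0(\fy)$ lies in $[-\de/2,\de/2]^2$ and is Lipschitz in $\fy$.

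\subsection{Dynamics off the graphs}
Fix $\fy$, and let $h\in(-\de,\de)^2$ satisfy $\Phi_1\Phi_2\ne0$. Put $s_j:=\operatorname{sign}\Phi_j$. Move $h$ by letting each $s_jh_j$ that is below $3\de/4$ increase at unit speed until it reaches $3\de/4$. While $h_j$ moves, $s_j\Phi_j$ increases, because $G_j$ is $\frac12$-Lipschitz. When $s_jh_j\ge3\de/4$, we have $s_j\Phi_j>0$, because $|G_j|\le\de/2$.

So the path avoids both graphs, and by \eqref{graph} it lies in $\cD\cup\cB$. These sets are open and disjoint, so the path lies in one of them. By Proposition \ref{five}(2), its endpoint is in $\cD$ if $s_1=s_2=-1$, and in $\cB$ otherwise. The same therefore holds for $h$.

\subsection{Dynamics on the graphs}
Let $\Phi_j=0$ and $\Phi_{j^*}\le0$. As $(\Phi_1,\Phi_2)$ is a homeomorphism, $h$ is a limit of points of $\cD$ and also of points of $\cB$. So it belongs to neither of these open sets. If $\Phi_{j^*}<0$, then \eqref{graph} excludes $\cM_{j^*}\cup\cM_{12}$, and the point lies in $\cM_j$. Consequently the corner $h=G_0(\fy)$ is a limit of points of $\cM_1$ and also of $\cM_2$. By Proposition \ref{five}(1), it lies in $\cM_{12}$.

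Finally, let $\Phi_j=0$ and $\Phi_{j^*}>0$, and put $k:=h-G_0(\fy)$. The Lipschitz bounds give
\[
 |k_j|\le\tfrac12|k_{j^*}|,\qquad k_{j^*}>-\tfrac12|k_j|\ge-\tfrac14|k_{j^*}|.
\]
Hence $k_{j^*}>0$, and so $k_{j^*}>\frac12|k_j|$. Proposition \ref{comp}, applied with the index $j^*$ at the corner, shows that $(h,\fy)\in\cB$. All cases of Theorem \ref{main} are proved. \qed

\end{document}
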